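\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{\bf Simple Group Little Higgs Models\\ without Light--Heavy Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In the $SU(4)^4/SU(3)^4$ little Higgs model, electroweak data require $f>4.2$~TeV. The bound comes mainly from a $Z'$ that mixes with the $Z$, and Cs\'aki et al.\ asked whether a variation of the model can avoid this mixing. We answer the question for all simple gauge groups. If the Higgs VEV has definite charges under the simple group and $\sin^2\theta_W<1/4$, the mixing can vanish only when the group is $Sp(2n)$ and hypercharge commutes with it. The same conclusion follows from decoupling of the quark doublet. We then construct an anomaly-free $Sp(4)\times U(1)_Y$ model with a collective Higgs quartic. In every charge-preserving vacuum its tree-level corrections to precision observables vanish, to all orders in $v/f$ and without $T$-parity. At tree level only Higgs couplings constrain $f$, at about $0.5$--$0.8$~TeV. The price is a heavy sector with fractional electric charges, which we show to be unavoidable under the same assumptions. We also obtain the $Z'$ effects in $SU(N)\times U(1)$ models for arbitrary VEVs, and a sharp lower bound on their mixing.
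\end{abstract}

\section{Introduction}

The Higgs mass in the Standard Model (SM) is quadratically sensitive to the cutoff, while electroweak (EW) measurements push generic new physics well above a TeV. Little Higgs models \cite{little} ease this tension by making the Higgs a pseudo-Goldstone boson with decay constant $f$. Its one-loop quadratic divergences are canceled by new gauge bosons, fermions and scalars with masses of order $f$. The same particles usually shift EW observables at tree level by $O(v^2/f^2)$.

Cs\'aki, Hubisz, Kribs, Meade and Terning \cite{CHKMT} computed these shifts in many models and found that $f$ must generically exceed several TeV. For product gauge groups they identified regions where $1$--$2$~TeV is allowed. For the $SU(4)\times U(1)$ ``simple group'' model of Kaplan and Schmaltz \cite{KS} they found no such region: $f>4.2$~TeV. The charged gauge bosons of that model do not mix, but the neutral ones do. The conclusions of \cite{CHKMT} leave open whether this can be avoided.

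Later work confirmed the problem. The $SU(3)\times U(1)$ models \cite{ST,simplest} require $f$ above roughly $3$--$5$~TeV \cite{ST,MSS,HanSkiba}. In product group models, $T$-parity forbids the tree-level corrections \cite{Tparity,Low}, and a separate breaking scale can suppress them \cite{bestest}. In simple group models, however, one cannot make all the heavy gauge bosons odd under $T$-parity (see \cite{HLW}). To our knowledge every simple group model so far has tree-level corrections.

Here we determine which simple groups allow the mixing to vanish, and we build a model in which it does. The argument compares two lengths. Decoupling requires a weight of the simple group to lie close to the $T_3$ axis, while the weight lattice keeps it away from that axis unless the group is symplectic.

Several ingredients of the model are borrowed. Placing several gauge multiplets on one sphere is due to Skiba and Terning \cite{ST}. The gauge and top cancellations have the form found in twin Higgs models \cite{twin}. There the two $SU(2)$'s are related by a $Z_2$, or descend from an orbifolded $SU(4)$ \cite{orbifold}. The quartic is of the type used in \cite{KS,LSS,twinquartic}, and top partners with unusual charges were studied in \cite{twisted}. A gauged $Sp(4)$ appears in \cite{Mtheory}, but with part of hypercharge inside it, which is the case our argument excludes. What is new is the classification, and the resulting simple group model with no tree-level corrections.

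In Section~2 we treat $SU(N)\times U(1)$ models with arbitrary VEVs and charges. Section~3 allows any simple group. Section~4 presents the $Sp(4)$ model and its constraints, and Section~5 concludes. Throughout, $t=g'/g$ and $M_W=gv/2$. Complex scalars have kinetic terms $|D_\mu\phi|^2$, so $f$ is normalized as in the $SU(4)$ analysis of \cite{CHKMT}.

\section{$SU(N)\times U(1)$ Little Higgs: varying the VEVs and charges}

\subsection{The models}

Gauge $SU(N)\times U(1)_X$, with $SU(2)_L$ acting on the first two indices. Hypercharge is $Y=T_Y+X$, where $T_Y$ is a generator of $SU(N)$. The sigma model fields $\phi$ are any number of fundamentals, whose VEVs break the group to $SU(2)_L\times U(1)_Y$. Each VEV is an eigenvector of $T_Y$, so we can take $T_Y$ diagonal and
\begin{equation}
\sum_\phi\langle\phi\rangle\langle\phi\rangle^\dagger=\mathrm{diag}(0,0,\hat f_3^{\,2},\dots,\hat f_N^{\,2}).
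\end{equation}
A field with its VEV along direction $j$ contains a doublet of hypercharge $y_j=(T_Y)_{11}-(T_Y)_{jj}$. Higgs doublets come from directions with $y_j=\pm\frac12$.

We give a doublet the label $n=+1$ if it sits in a fundamental and $n=-1$ if it sits in an antifundamental. The SM singlet fermions are $SU(N)$ singlets, with $n=0$. The model of \cite{KS} has $N=4$, $y_3=y_4=-\frac12$, $\hat f_3=f_{12}$ and $\hat f_4=f_{34}$. The analysis of \cite{CHKMT} assumed $f_{12}=f_{34}$.

\subsection{Contributions to electroweak observables}

The gauge kinetic terms define an inner product on generators. On $SU(N)$ it is $\langle A,B\rangle=2\,\Tr(AB)/g^2$, and $\langle Y,Y\rangle=1/g'^2$. The heavy generators are those orthogonal to the SM ones. Let $E_{jj}$ be the matrix with a single 1 in position $(j,j)$. A basis of the diagonal heavy generators is
\begin{equation}
N_j=E_{jj}-\tfrac12(E_{11}+E_{22})+2t^2y_j\,Y,\qquad j=3,\dots,N .
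\end{equation}
The off-diagonal heavy generators do not connect two light fields.

On a VEV along direction $k$, $N_j$ has eigenvalue $\delta_{jk}$. On a light field it has eigenvalue $-n/2+2t^2y_jY$. For the gauge field $\sum_j u_jN_j$ the mass term is therefore $\sum_j\hat f_j^{\,2}u_j^2$, which is already diagonal. Integrating out the $u_j$ gives
\begin{equation}
{\cal L}_{\rm eff}=-\sum_{j=3}^N\frac{\left(J_n-4t^2y_jJ_Y\right)^2}{16\hat f_j^{\,2}} .
\label{Leff}
\end{equation}
Here $J_n$ and $J_Y$ are the currents of $n$ and $Y$, including their Higgs parts.

For $N=4$ and $f_{12}=f_{34}=f$ this reproduces the four-fermion operators of \cite{CHKMT}, with $J_{15}=-J_n/\sqrt8$. For $f_{12}\ne f_{34}$, all $Z'$ effects of order $v^2/f^2$ follow from theirs by the replacement
\begin{equation}
\frac1{f^2}\to\frac12\left(\frac1{f_{12}^2}+\frac1{f_{34}^2}\right).
\end{equation}

Let the Higgs doublets have hypercharges $Y_k=\pm\frac12$ and VEVs $v_k/\sqrt2$, and define $\eta=\sum_k2Y_kv_k^2/v^2$. The neutral component has $T_3=-Y_k$, so the mixing term in the Lagrangian is
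\begin{equation}
\tfrac14\sqrt{g^2+g'^2}\;v^2\sum_j(\eta-2t^2y_j)\,Z\cdot u_j .
\end{equation}
It lowers $M_Z^2$ at fixed $M_W$ by the fraction
\begin{equation}
\Delta\rho_{\rm mix}=\frac{v^2}{8}\sum_j\frac{(\eta-2t^2y_j)^2}{\hat f_j^{\,2}} .
\end{equation}

This sum cannot be tuned to zero. If all the Higgs doublets have the same hypercharge, then $\eta=2y_j=\pm1$ for some $j$, and that term is $(1-t^2)^2/\hat f_j^{\,2}$. If both signs occur, in directions $j=\pm$, the Cauchy--Schwarz inequality gives
\begin{equation}
\frac{(\eta-t^2)^2}{\hat f_+^{\,2}}+\frac{(\eta+t^2)^2}{\hat f_-^{\,2}}\ge\frac{4t^4}{\hat f_+^{\,2}+\hat f_-^{\,2}} .
\end{equation}
Since $(1-t^2)^2\ge4t^4$ for $t^2\le\frac13$, in both cases
\begin{equation}
\Delta\rho_{\rm mix}\ \ge\ \frac{t^4v^2}{2\sum_j\hat f_j^{\,2}} .
\label{floor}
\end{equation}
Equality holds for $N=4$, $y_3=-y_4=\frac12$ and $\eta=t^2(\hat f_-^{\,2}-\hat f_+^{\,2})/(\hat f_+^{\,2}+\hat f_-^{\,2})$. No choice of $N$, VEVs or charges removes the mixing in this class of models.

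\section{Changing the simple group}

\subsection{Couplings of the heavy neutral gauge bosons}

Now take the gauge group to be $K\times K'$. Here $K$ is any compact simple group, with any embedding of $SU(2)_L$. The factor $K'$ is any compact group containing color, for example $SU(3)_c\times U(1)^m$ with arbitrary kinetic mixing. The scalars may be in any representations. We assume that only the SM group is unbroken at the scale $f$.

Write $Y=T_Y+X$, with $T_Y$ a generator of $K$ and $X$ a generator of $K'$. On $K$ define $A\cdot B=g^2\langle A,B\rangle$, so that $T_3\cdot T_3=1$. We use this product to identify weights with Cartan generators. Because $T_Y$ commutes with $SU(2)_L$, it is orthogonal to $T_3$. From $1/g'^2=|T_Y|^2/g^2+\langle X,X\rangle$ we obtain
\begin{equation}
t^2|T_Y|^2\le1 .
\label{norm}
\end{equation}

We call a light doublet \emph{pure} if one of its components is a weight vector for a Cartan subalgebra of $K$ containing $T_3$ and $T_Y$. For the Higgs we mean the component with the VEV, in unitary gauge. All the light doublets of \cite{KS,ST,simplest} are pure at leading order in $v/f$. Write the weight as $\mu=\pm\frac12T_3+\mu_\perp$ and the hypercharge as $y$.

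For every Cartan generator $h$ orthogonal to $T_3$, the generator
\begin{equation}
N_h=h-t^2(h\cdot T_Y)\,Y
\end{equation}
is orthogonal to all SM generators, and so it is heavy. Its eigenvalue on the doublet component is $h\cdot z$, where
\begin{equation}
z=\mu_\perp-t^2y\,T_Y .
\label{z}
\end{equation}
A pure fermion doublet can therefore decouple from the heavy neutral bosons only if $z=0$.

For the Higgs, $z$ measures the mixing. Collect all the scalar VEVs in one vector $\phi=\phi_0+\delta+O(v^2/f)$, where $\phi_0$ is SM invariant and $\delta$ is the Higgs VEV. The generator $T_Z$ of the $Z$ annihilates $\phi_0$ and commutes with $N_h$. The mixed element of the mass matrix is then
\begin{equation}
2\phi^\dagger T_ZN_h\phi=2\,(h\cdot z)\,\delta^\dagger T_Z\delta+O(v^3/f),
\end{equation}
and $\delta^\dagger T_Z\delta\neq0$. Mixing at order $v^2$ is absent only if $z=0$.

\subsection{When can the mixing vanish?}

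\begin{quote}
{\it Suppose that $z=0$ for a pure Higgs or lepton doublet, with $t^2<\frac13$, or for a pure quark doublet, with $t^2<3$. Then $K=Sp(2n)$, $SU(2)_L$ is the standard $Sp(2)$ subgroup, and $T_Y=0$.}
\end{quote}

The proof has two steps. First, (\ref{norm}) and (\ref{z}) give
\begin{equation}
|\mu_\perp|^2=t^4y^2|T_Y|^2\le t^2y^2<\tfrac1{12},
\label{upper}
\end{equation}
where the last inequality uses $|y|=\frac12$ or $\frac16$ and the stated range of $t$.

Second, we bound $|\mu_\perp|^2=|\mu|^2-\frac14$ from below. In our normalization the long roots of $K$ have squared length $I$. Here $I$ is the Dynkin index of the $SU(2)_L$ embedding, a positive integer. There are two cases.

\begin{itemize}
\item Let $K$ be non-symplectic, counting $SU(2)=Sp(2)$ and $SO(5)\simeq Sp(4)$ as symplectic. Every long root then belongs to an $SU(3)$ subsystem of long roots. This is clear for simply laced groups, and the long roots of $B_{n\ge3}$, $F_4$ and $G_2$ form $D_n$, $D_4$ and $A_2$. The long roots span the weight space, so $\mu$ has a nonzero projection on the plane of one such subsystem. That projection is an $SU(3)$ weight, with squared length at least $I/3$. Hence $|\mu_\perp|^2\ge\frac13-\frac14=\frac1{12}$.

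\item Let $K=Sp(2n)$. The long roots are $\pm2e_i$, and the weights are $\sum_im_ie_i$ with integer $m_i$. Then $|\mu_\perp|^2=\frac14\left(I\sum_im_i^2-1\right)$, which is either zero or at least $\frac14$.
\end{itemize}

Comparing with (\ref{upper}), we need $K=Sp(2n)$, $I=1$, $\mu=\pm e_i$ and $\mu_\perp=0$. Then $T_3=\pm2\mu$ is a long root, and $SU(2)_L$ is the $Sp(2)$ subgroup of that root. Finally, $z=0$ with $\mu_\perp=0$ and $y\ne0$ gives $T_Y=0$. This proves the statement.

The condition $t^2<\frac13$, or $\sin^2\theta_W<\frac14$, refers to the couplings at the matching scale. It cannot be weakened for the Higgs, since Weinberg's $SU(3)$ \cite{Weinberg} has $t^2=\frac13$ and no $Z'$. The statement for quarks is insensitive to this threshold, and it also has a quantitative form. Because $\langle N_z,N_z\rangle\le|z|^2/g^2$, the canonically normalized gauge field along $N_z$ couples with strength at least $g|z|$. If $\mu_\perp\neq0$ for the quark doublet, then
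\begin{equation}
g|z|\ge g\left(\frac1{\sqrt{12}}-\frac t6\right)>0.19\,g\qquad(t^2\le\tfrac13).
\end{equation}

Purity excludes cancellations between different weights. Such cancellations do not help in the models of Section~2, by (\ref{floor}), but in other representations they might be arranged. Even then, a single pure fermion doublet that decouples forces the same conclusion.

\subsection{Consequences}

If $T_Y=0$, hypercharge is constant on each irreducible multiplet of $K$. This has two consequences.

The multiplets with VEVs of order $f$ have $Y=0$, so they cannot contain the Higgs. In \cite{KS,ST,simplest} the Higgs always carries the same $U(1)_X$ charge as such a VEV, so no variation of that type can work. The global symmetry must instead join multiplets with \emph{different} hypercharges.

Also, the adjoint of $Sp(2n)$ contains $(\mathbf 2,\mathbf{2n-2})$ under $SU(2)_L\times Sp(2n-2)$. These gauge bosons have $Y=0$, and hence electric charge $\pm\frac12$.

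\section{$Sp(4)$ Little Higgs}

\subsection{The $Sp(4)$ model}

We gauge $SU(3)_c\times Sp(4)\times U(1)_Y$. The upper two components of a $\mathbf4$ form a doublet of $SU(2)_L$, and the lower two form a doublet of a second subgroup $SU(2)'$. With $J=\mathrm{diag}(-i\sigma^2,-i\sigma^2)$, the conjugate $\tilde\phi=J\phi^*$ of a $\mathbf 4$ is again a $\mathbf4$. The $Sp(4)$ gauge field is
\begin{equation}
A=\begin{pmatrix}\frac12W^a\sigma^a&{\cal V}\\ {\cal V}^\dagger&\frac12W'^a\sigma^a\end{pmatrix},
\qquad {\cal V}=\frac{V^a\sigma^a+iV^4}{2\sqrt2}.
\end{equation}
The scalars and one generation of left-handed fermions are
\begin{center}
\begin{tabular}{c|cc|ccccccc}
&$\Phi_0,\Psi_0,\Omega$&$\Phi_1,\Psi_1$&$Q$&$L$&$u^c$&$d^c$&$e^c$&$\chi^c_{1,2}$&$\omega^c_{1,2}$\\ \hline
$SU(3)_c$&1&1&3&1&$\bar3$&$\bar3$&1&$\bar3$&1\\
$Sp(4)$&4&4&4&4&1&1&1&1&1\\
$Y$&0&$-\frac12$&$\frac16$&$-\frac12$&$-\frac23$&$\frac13$&1&$-\frac16$&$\frac12$
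\end{tabular}
\end{center}
The lower components of $Q$ and $L$, together with $\chi^c$ and $\omega^c$, are vector-like under the SM group. The group $Sp(4)$ has no cubic anomaly. The $Sp(4)^2U(1)_Y$ anomaly is $3\cdot\frac16-\frac12=0$, and the number of fundamentals is even. Each generation is therefore anomaly free.

The eight-component fields $\Phi=(\Phi_0,\Phi_1)$ and $\Psi=(\Psi_0,\Psi_1)$, and the field $\Omega$, obey
\begin{equation}
|\Phi|^2=f_\Phi^2,\qquad|\Psi|^2=f_\Psi^2,\qquad|\Omega|^2=F^2 .
\end{equation}
The coset is $[SO(16)/SO(15)]^2\times SO(8)/SO(7)$. We choose the gauge $\Omega=(0,0,F,0)^T$, in which $\tilde\Omega=(0,0,0,F)^T$. We write $\Phi_1=(H,S)^T$ and $\Psi_1=(H',S')^T$, where $H$ and $H'$ are the two Higgs doublets.

The Yukawa couplings are
\begin{eqnarray}
{\cal L}_Y&=&\lambda_t\,(t^c\Phi_1^\dagger+T^c\Phi_0^\dagger)\,Q_3
+(k_1\chi_1^c\Omega^\dagger+k_2\chi_2^c\tilde\Omega^\dagger)\,Q
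+(k_3\omega_1^c\Omega^\dagger+k_4\omega_2^c\tilde\Omega^\dagger)\,L\nonumber\\
&&+\ \lambda_uu^c\Phi_1^\dagger Q+\lambda_dd^c\tilde\Phi_1^\dagger Q+\lambda_ee^c\tilde\Phi_1^\dagger L+\mathrm{h.c.}
\end{eqnarray}
Here $T^c$ is the third-generation $\chi_1^c$, and it is left out of the $k_1$ term. The couplings $\lambda_{u,d,e}$ are the small ones for the light fermions. The top partner has mass about $\lambda_tf_\Phi$, and the other partners have masses $k_iF$. Only $H$ couples to SM fermions, so there are no tree-level flavor changing neutral currents.

The potential is
\begin{eqnarray}
U&=&\kappa_+|\Phi_0^\dagger\Psi_0+\Phi_1^\dagger\Psi_1|^2+\kappa_-|\Phi_0^\dagger\Psi_0-\Phi_1^\dagger\Psi_1|^2\nonumber\\
&&+\ m_1^2\left(|\Phi_0-f_\Phi\Omega/F|^2+|\Phi_1|^2\right)+m_2^2\left(|\Psi_0-f_\Psi\tilde\Omega/F|^2+|\Psi_1|^2\right)\nonumber\\
&&-\ b\,(\Phi_1^\dagger P\,\Psi_1+\mathrm{h.c.}),
\label{pot}
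\end{eqnarray}
where $P=1-(\Omega\Omega^\dagger+\tilde\Omega\tilde\Omega^\dagger)/F^2$ projects on the upper components. The $\kappa_\pm$ are positive and of order one. The soft parameters $m_1^2$, $m_2^2$ and $b$ are of weak-scale size. Only the soft terms break the separate phase symmetries of $\Phi$, $\Psi$ and $\Omega$. These symmetries protect the omitted Yukawa couplings, such as $T^c\Omega^\dagger Q$.

\subsection{Quadratic divergences}

The quadratically divergent one-loop potential is a sum of traces of field-dependent squared masses \cite{CW}. The Casimir of the $\mathbf4$ is $\frac54$, so for the gauge bosons
\begin{equation}
\Tr M_V^2=\tfrac52g^2f_{\rm tot}^2+\tfrac12g'^2\left(|\Phi_1|^2+|\Psi_1|^2\right),\qquad f_{\rm tot}^2\equiv f_\Phi^2+f_\Psi^2+F^2 .
\label{trv}
\end{equation}
The $g^2$ term is constant. The small hypercharge term is the one also left uncanceled in the $U(1)_Y$ variations of \cite{CHKMT} and in \cite{bestest}. We remove it in Section~4.5.

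For the fermions, the top coupling contributes $\lambda_t^2(|\Phi_1|^2+|\Phi_0|^2)=\lambda_t^2f_\Phi^2$, and the $k_i$ contribute multiples of $F^2$. Both are constant. The equality of the two top couplings follows from a global $U(2)$ acting on $(\Phi_0,\Phi_1)$ and $(T^c,t^c)$. Its breaking by other couplings affects this cancellation only at the next loop order. In the basis $(\Phi_0\pm\Phi_1)/\sqrt2$, the $Sp(4)$ and top couplings take the collective form of \cite{KS,ST}.

For the scalars, the trace is proportional to the Laplacian of $U$ on the spheres (compare the appendix of \cite{ST}). Each quartic term has the form $p=|\Phi^\dagger M\Psi|^2$ with $M$ unitary. As a function of $\Phi\in\mathbb R^{16}$, $p$ is homogeneous of degree two and has flat Laplacian $4f_\Psi^2$. Its Laplacian on the sphere is thus
\begin{equation}
4f_\Psi^2-\frac{32\,p}{f_\Phi^2},
\end{equation}
and similarly for $\Psi$. These divergences only renormalize $\kappa_\pm$. They produce neither a Higgs mass nor a singlet tadpole of the kind discussed in \cite{dangerous}.

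\subsection{Electroweak symmetry breaking}

Define $w=\Phi_0^\dagger\Psi_0$ and $x=\Phi_1^\dagger\Psi_1=H^\dagger H'+S^\dagger S'$. The first line of (\ref{pot}) equals
\begin{equation}
(\kappa_++\kappa_-)\left|w-\frac{\kappa_--\kappa_+}{\kappa_++\kappa_-}\,x\right|^2+\lambda|x|^2,
\qquad\lambda=\frac{4\kappa_+\kappa_-}{\kappa_++\kappa_-}.
\end{equation}
The field $w$ is a heavy neutral singlet, and the quartic $\lambda$ is collective. Dropping non-negative terms, we have $U\ge U_0$ with
\begin{equation}
U_0=m_1^2(|H|^2+|S|^2)+m_2^2(|H'|^2+|S'|^2)-2b\,\mathrm{Re}\,H^\dagger H'+\lambda|x|^2 .
\end{equation}
A tilt of order $v^2/f^2$ between the lower components of $\Phi_0$ and $\Psi_0$ sets $w$ to its minimum. This makes $U-U_0=O(m^2v^4/f^2)$, so at leading order it suffices to minimize $U_0$.

Take $m_1m_2<b<2m_1m_2$. We use $m_1^2|H|^2+m_2^2|H'|^2\ge2m_1m_2|H^\dagger H'|$, the same inequality for $S$ and $S'$, and $|H^\dagger H'|\le|x|+|S^\dagger S'|$. These give
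\begin{equation}
U_0\ge\lambda|x|^2-2(b-m_1m_2)|x|+2(2m_1m_2-b)\,|S^\dagger S'| .
\end{equation}
The minimum of the right side is attained by $U_0$, and only for $S=S'=0$ with $H$ parallel to $H'$. There
\begin{equation}
x=\frac{b-m_1m_2}{\lambda},\qquad\tan\beta\equiv\frac{|H'|}{|H|}=\frac{m_1}{m_2},\qquad v^2=\frac{4x}{\sin2\beta}.
\end{equation}
Thus $v$ is set by the soft terms and is parametrically below $f_{\Phi,\Psi}$. When the other scalars are heavy, $m_h^2\simeq\frac12\lambda v^2\sin^22\beta$. The observed mass corresponds to $\lambda\sin^22\beta\simeq0.5$.

All the charged scalars have positive squared masses at this minimum:
\begin{itemize}
\item The upper components of $\Phi_0$ and $\Psi_0$ have $m_1^2$ and $m_2^2$.
\item The charged Higgs has $m_1^2+m_2^2$.
\item The mass matrix of $(S,S')$ has diagonal entries $m_1^2,m_2^2$ and off-diagonal entry $\lambda x<m_1m_2$.
\end{itemize}
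Small corrections therefore cannot break electric charge. This is the only property of the vacuum that we need in the next subsection.

\subsection{Contributions to electroweak observables}

Consider any vacuum that preserves electric charge. The upper components of $\Phi_0$, $\Psi_0$ and $\Omega$ have charge $\pm\frac12$, so these fields lie entirely in the lower block. The lower components of $\Phi_1$ and $\Psi_1$ have charge $-\frac12$, so these fields lie entirely along the first component. Call the magnitudes of the latter $v_1/\sqrt2$ and $v_2/\sqrt2$, with $v^2=v_1^2+v_2^2$.

No multiplet has entries in both blocks, and ${\cal V}^\dagger{\cal V}={\cal V}{\cal V}^\dagger=\frac18V^iV^i$. The kinetic terms then give exactly
\begin{eqnarray}
{\cal L}_{\rm mass}&=&\frac{v^2}8\left[g^2(W^1)^2+g^2(W^2)^2+(gW^3-g'B)^2\right]\nonumber\\
&&+\ \frac{g^2}4\left(f_{\rm tot}^2-\frac{v^2}2\right)W'^aW'^a+\frac{g^2}8f_{\rm tot}^2\,V^iV^i .
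\label{mass}
\end{eqnarray}
There is no light--heavy mixing. The first line is the SM expression, and in the $g^2$ part of $\Tr M_V^2$ the $v$ dependence of the $W'$ mass cancels that of the $W$.

There is no fermion mixing either, which removes the second source of corrections found in \cite{CHKMT}. The heavy quarks and leptons have electric charges $\frac16$ and $-\frac12$, and no SM fermion shares these charges.

Finally, consider four-fermion operators. The $W'$ acts only on lower components, so it does not couple to SM fermions. The $V$ bosons and the other fractionally charged states cannot appear in a tree diagram with SM external legs, because every internal line of such a diagram carries a multiple of $\frac13$. The remaining scalars couple to light fermions only through the small Yukawa couplings, as in any two Higgs doublet model.

Neglecting those Yukawa couplings, we have at tree level
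\begin{equation}
M_W^2=\frac{g^2v^2}4,\qquad M_Z^2=\frac{(g^2+g'^2)v^2}4,\qquad G_F=\frac1{\sqrt2\,v^2},\qquad\delta\tilde g^{ff}=0,
\end{equation}
where $\delta\tilde g^{ff}$ is the shift in any $Z$ coupling to fermions. Every amplitude with four light fermions equals its SM value at all energies. This covers the $Z$ pole, low-energy neutral currents, LEP2 and Drell--Yan production. In particular, there is no tree-level $Z'$ resonance in dileptons.

These results hold for all $f_\Phi$, $f_\Psi$, $F$ and $\beta$, and for any potential that preserves electric charge. They also hold in a linear sigma model completion, since the absence of mixing did not use the constraints on the fields.

\subsection{Modifying the $U(1)$ sector}

The hypercharge term in (\ref{trv}) can be canceled without reintroducing mixing. We adapt the two-$U(1)$ construction of \cite{Bai}. Gauge a $U(1)_X$ with
\begin{equation}
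X=\tfrac12\ \ \mbox{for}\ \ \Phi_0,\Psi_0,\Omega,\chi_1^c,\omega_1^c,\qquad X=-\tfrac12\ \ \mbox{for}\ \ \chi_2^c,\omega_2^c,
\end{equation}
and $X=0$ for all other fields. In the $m_2^2$ term, multiply $\tilde\Omega$ by a St\"uckelberg phase of charge one. All interactions are then invariant.

Anomalies odd in $X$ cancel in pairs. The $X^2Y$ anomaly is proportional to $3(-\frac16)+\frac12=0$. The trace (\ref{trv}) gains the term $\frac12g_X^2(|\Phi_0|^2+|\Psi_0|^2)$ plus a constant, so it is field independent for $g_X=g'$. This choice amounts to gauging $(Y\pm X)/2$ with equal couplings. It is not enforced by an exact symmetry.

The new boson mixes only with the $W'$ and does not couple to light fields, for any $g_X$. This assumes no kinetic mixing $\epsilon$ with hypercharge. Since $\Tr XY=0$, $\epsilon$ has no one-loop divergence. A nonzero $\epsilon$ would affect the precision observables only at order $\epsilon^2v^2/f^2$.

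\subsection{Bounds on $f$}

The precision observables give no tree-level bound. The Higgs couplings do. Write $v_1=\sqrt2f_\Phi\sin\theta_1$, for which the canonical field is $\sqrt2f_\Phi\theta_1$, and similarly for $v_2$. Let $\kappa_V$ be the coupling of a neutral scalar to $WW$ or $ZZ$, relative to the SM. It is the derivative of $v$ along that scalar, so summing over the scalars gives
\begin{equation}
\sum\kappa_V^2=\frac{v_1^2\cos^2\theta_1+v_2^2\cos^2\theta_2}{v^2}
=1-\frac{v^2}2\left(\frac{\cos^4\beta}{f_\Phi^2}+\frac{\sin^4\beta}{f_\Psi^2}\right).
\end{equation}
The $125$~GeV state saturates this sum when the other scalars are heavy.

ATLAS finds $\kappa_V=1.035\pm0.031$ \cite{ATLAS}, so $\kappa_V^2>0.947$ at two standard deviations. For $f_\Phi=f_\Psi=f$ this requires
\begin{equation}
f\gtrsim0.75\,\sqrt{\cos^4\beta+\sin^4\beta}\ \ \mathrm{TeV},
\end{equation}
which lies between $0.53$ and $0.75$~TeV. The corresponding bound in the $SU(4)$ model is $4.2$~TeV. Our number is indicative, because the ATLAS fit does not include the top partner loop in gluon fusion.

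We have not carried out a one-loop fit, and loops may well raise the bound to a TeV or more. The heavy fermions are unmixed $SU(2)_L$ singlets, so they give no one-loop contribution to the oblique parameters $S$, $T$ and $U$. What remains includes the logarithms from $\kappa_V\ne1$ \cite{BBRV}, the usual two-doublet loops, and vertex and box diagrams with heavy states. As in $T$-parity models \cite{Low}, the boxes constrain the $k_i$, including their flavor structure. Operators generated at the cutoff are not included, and the large number of Goldstone bosons lowers the cutoff below $4\pi f$ \cite{ChangHe}.

The lightest fractionally charged particle is stable. The model therefore needs a reheating temperature far below its mass, and it is subject to collider searches for such particles \cite{Koren} and for pair-produced colored partners. We have not recast those searches.

\section{Conclusions}

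We have answered the question raised in \cite{CHKMT}. In $SU(N)\times U(1)$ models built from fundamentals, light--heavy mixing cannot be avoided, and (\ref{floor}) gives its minimum. For a general simple group, with doublets of definite weight, it can be avoided only with $Sp(2n)$ and a hypercharge that commutes with it.

That one remaining possibility can be realized. The $Sp(4)$ model keeps the features that motivated $SU(4)^4/SU(3)^4$: a single gauge coupling for the $W$ and its partners, cancellation of the large one-loop quadratic divergences, and a collective quartic. It is also anomaly free in each generation. Its tree-level corrections to precision observables vanish throughout parameter space, a property that $T$-parity cannot give to a simple group model.

The cost follows from the same group theory. Under our assumptions, any simple group model without mixing contains gauge bosons of electric charge $\pm\frac12$. Searches for fractional charges, together with a one-loop fit, are the natural next tests of these models.

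\begin{thebibliography}{99}

\bibitem{little}
N.~Arkani-Hamed, A.~G.~Cohen and H.~Georgi, hep-ph/0105239;
N.~Arkani-Hamed, A.~G.~Cohen, E.~Katz and A.~E.~Nelson, hep-ph/0206021.

\bibitem{CHKMT}
C.~Cs\'aki, J.~Hubisz, G.~D.~Kribs, P.~Meade and J.~Terning, Phys.\ Rev.\ D {\bf 68}, 035009 (2003), hep-ph/0303236.

\bibitem{KS}
D.~E.~Kaplan and M.~Schmaltz, JHEP {\bf 0310}, 039 (2003), hep-ph/0302049.

\bibitem{ST}
W.~Skiba and J.~Terning, Phys.\ Rev.\ D {\bf 68}, 075001 (2003), hep-ph/0305302.

\bibitem{simplest}
M.~Schmaltz, JHEP {\bf 0408}, 056 (2004), hep-ph/0407143.

\bibitem{MSS}
G.~Marandella, C.~Schappacher and A.~Strumia, hep-ph/0502096.

\bibitem{HanSkiba}
Z.~Han and W.~Skiba, hep-ph/0506206.

\bibitem{Tparity}
H.-C.~Cheng and I.~Low, hep-ph/0308199 and hep-ph/0405243.

\bibitem{Low}
I.~Low, JHEP {\bf 0410}, 067 (2004), hep-ph/0409025.

\bibitem{bestest}
M.~Schmaltz, D.~Stolarski and J.~Thaler, arXiv:1006.1356.

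\bibitem{HLW}
T.~Han, H.~E.~Logan and L.-T.~Wang, hep-ph/0506313.

\bibitem{twin}
Z.~Chacko, H.-S.~Goh and R.~Harnik, Phys.\ Rev.\ Lett.\ {\bf 96}, 231802 (2006).

\bibitem{orbifold}
N.~Craig, S.~Knapen and P.~Longhi, arXiv:1410.6808;
N.~Craig, S.~Knapen, P.~Longhi and M.~Strassler, arXiv:1601.07181.

\bibitem{LSS}
I.~Low, W.~Skiba and D.~Smith, hep-ph/0207243.

\bibitem{twinquartic}
Z.~Chacko, Y.~Nomura, M.~Papucci and G.~Perez, hep-ph/0510273;
H.-S.~Goh and C.~A.~Krenke, arXiv:0707.3650.

\bibitem{twisted}
Y.~Kats, M.~McCullough, G.~Perez, Y.~Soreq and J.~Thaler, arXiv:1704.03393;
J.~Serra, S.~Stelzl, R.~Torre and A.~Weiler, arXiv:1905.02203.

\bibitem{Mtheory}
H.-C.~Cheng, J.~Thaler and L.-T.~Wang, hep-ph/0607205.

\bibitem{Weinberg}
S.~Weinberg, Phys.\ Rev.\ D {\bf 5}, 1962 (1972).

\bibitem{CW}
S.~Coleman and E.~Weinberg, Phys.\ Rev.\ D {\bf 7}, 1888 (1973).

\bibitem{dangerous}
M.~Schmaltz and J.~Thaler, arXiv:0812.2477.

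\bibitem{Bai}
Y.~Bai, arXiv:0801.1662.

\bibitem{ATLAS}
ATLAS Collaboration, Nature {\bf 607}, 52 (2022), arXiv:2207.00092.

\bibitem{BBRV}
R.~Barbieri, B.~Bellazzini, V.~S.~Rychkov and A.~Varagnolo, arXiv:0706.0432.

\bibitem{ChangHe}
S.~Chang and H.-J.~He, hep-ph/0311177.

\bibitem{Koren}
S.~Koren and A.~Martin, arXiv:2406.17850.

\end{thebibliography}

\end{document}
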